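\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mF}{\mathcal F}
\newcommand{\mM}{\mathcal M}
\newcommand{\mE}{\mathcal E}
\newcommand{\mB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Ai}{$A_\infty$}

\title{A shorter proof of the K\"unneth theorem for Fukaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
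Amorim proved that the Fukaya algebra of a product $L_1\times L_2$ of compact, relatively spin Lagrangians is quasi-isomorphic to $\mF(L_1)\otimes_\infty\mF(L_2)$. We give a shorter proof. The moduli spaces of the product are perturbed by pulling back from the factors, and a pigeonhole argument shows that this computes the Fukaya algebra. From the geometry we need only that the shuffle product is a chain map, at one energy level at a time. A mapping cone and a Mittag-Leffler argument complete the proof.
\end{abstract}

\section{Introduction}

The holomorphic disks with boundary on a compact, relatively spin Lagrangian $L$ are organized by a curved, filtered \Ai-algebra, constructed by Fukaya, Oh, Ohta and Ono \cite{FOOO}. Its Maurer--Cartan elements are the deformations of $L$ for which Floer cohomology is defined. We work with Fukaya's strictly unital model $\mF(L)$ on the de Rham complex \cite{Fuk}.

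For $i=1,2$, let $L_i$ be such a Lagrangian in a symplectic manifold $(M_i,\omega_i)$ which is compact or convex at infinity. Give $L_1\times L_2$ the product orientation and relative spin structure. Our subject is the following theorem of Amorim \cite{Amo}, in which $\otimes_\infty$ is the tensor product of \cite{Amo2}.

\begin{thm}\label{main}
There is a unital quasi-isomorphism of filtered \Ai-algebras
\[\mF(L_1\times L_2)\simeq\mF(L_1)\otimes_\infty\mF(L_2).\]
\end{thm}

Together with \cite[Theorem 1.3]{Amo2}, it yields a product of bounding cochains and the K\"unneth formula for Floer cohomology.

Amorim shows that the two factors are commuting subalgebras of $\mF(L_1\times L_2)$ and applies a criterion from \cite{Amo2}. To do so he constructs Kuranishi structures and perturbations on the product inductively, compatibly with two families of projections. He then constructs them in one-parameter families, so that the commutation relations survive as the energy bound tends to infinity. Fukaya \cite{Fuk2} has proved a K\"unneth theorem for Fukaya categories, using a trimodule and a new compactification of the space of disks in a product.

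We keep Amorim's geometric mechanism, which is that projecting a disk to its two factors lowers the dimension of the moduli space. The rest is replaced by three statements. Here $BA$ is the bar coalgebra of $A$. Truncations, weights and the constant $e_0$ are defined in Section \ref{alg}.

\begin{thm}\label{geom}
For every $n$ and every $E\geq ne_0$ there is a unital \Ai-algebra $C$ modulo $T^E$ on $\Omega^*(L_1\times L_2)$, isomorphic to $\mF(L_1\times L_2)$ up to weight $n$, and a morphism of dg coalgebras modulo $T^E$
\[\Phi:B\mF(L_1)\otimes B\mF(L_2)\longrightarrow BC.\]
In energy zero, $C$ is the de Rham algebra and $\Phi$ is the shuffle product $\ba\otimes\bb\mapsto\sh(p_1^*\ba,p_2^*\bb)$.
\end{thm}

The tensor product is defined by $A_1\otimes_\infty A_2=\End_{A_1}\otimes\End_{A_2}$, where $\End_A$ is a curved dg algebra quasi-isomorphic to $A$.

\begin{thm}\label{crit}
Let $A_1,\dots,A_r$ and $C$ be unital \Ai-algebras modulo $T^E$, and let $\Phi:\bigotimes_iBA_i\to BC$ be a morphism of dg coalgebras. Let $\phi_i:H(A_i)\to H(C)$ be induced by its linear terms of energy zero. Suppose that the $\phi_i$ preserve units and that their product $\bigotimes_iH(A_i)\to H(C)$ is bijective. Then the canonical models of $C$ and $\bigotimes_i\End_{A_i}$ are unitally isomorphic modulo $T^E$.
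\end{thm}

\begin{prop}\label{limit}
If two finite-dimensional filtered \Ai-algebras over $\mathbb R$ are isomorphic up to weight $n$ for every $n$, then they are isomorphic. The same holds for unital isomorphisms.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=\mF(L_1)\otimes_\infty\mF(L_2)$ and $F=\mF(L_1\times L_2)$. By the K\"unneth theorem for de Rham cohomology, the morphism of Theorem \ref{geom} satisfies the hypotheses of Theorem \ref{crit}. Hence the canonical models of $D$ and $F$ are isomorphic up to every weight. They are finite-dimensional, so Proposition \ref{limit} gives a quasi-isomorphism $f:D\to F$.

This $f$ preserves the unit in cohomology. Apply Theorem \ref{crit} with $r=1$ and $\Phi=f$. Since $D\to\End_D$ is a unital quasi-isomorphism, the canonical models of $D$ and $F$ are unitally isomorphic modulo every $T^E$. Now apply the unital case of Proposition \ref{limit}.
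\end{proof}

Here is the idea behind Theorem \ref{geom}. A disk in the product is a pair $(u_1,u_2)$. If the equation is perturbed separately in the two factors, then $u_2$ can be reparametrized without moving $u_1$, and this forces the mixed terms to vanish. But such a perturbation is not among those that define $\mF(L_1\times L_2)$. Obstruction spaces must be supported away from the nodes, whereas $u_2$ can bubble inside the support of the obstruction space of $u_1$. We therefore give each factor many obstruction spaces with disjoint supports, any one of which suffices. The energy of $u_2$ is bounded, so it cannot bubble in all of them. Those which it misses form a Kuranishi structure of the usual kind, and the pulled-back structure is an enlargement of that one. Thus we need no new gluing theorem, no induction on the product, and no compatibility between different energy bounds.

Several ingredients have precedents. Fiber product charts appear in the product formulas of \cite{Beh,HS}. Morphisms such as $\Phi$ are the bi-functors of \cite{Fuk2}. Comparing two algebras through a bimodule is familiar from derived Morita theory \cite{Kel}. The analogue of Proposition \ref{limit} over a finite field is \cite[Lemma 13.10]{FOOOZ}.

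We use no result of \cite{Amo}, and from \cite{Amo2} only the elementary properties of $\End_A$. The foundational results on the Fukaya algebra of a single Lagrangian are quoted in Theorem \ref{found}. In \S\ref{factors} we also use the freedom of choice within Fukaya's construction.

Section \ref{alg} proves Theorem \ref{crit}, and Section \ref{fuk} recalls the Fukaya algebra. Section \ref{prod} deduces Theorem \ref{geom} from a statement about moduli spaces, which is proved in Section \ref{moduli}. Section \ref{lim} proves Proposition \ref{limit}.

\medskip
\noindent{\bf Conventions:} The ground field is $\mathbb R$, and tensor products follow the Koszul rule. We write $p_i:L_1\times L_2\to L_i$ for the projections, and use a product almost complex structure on $M_1\times M_2$.

\section{Filtered \Ai-algebras}\label{alg}

\subsection{Truncations}

Fix a discrete submonoid $G\subset\mathbb R_{\geq0}\times2\mathbb Z$ containing the energy and Maslov index $(\omega(\beta),\mu(\beta))$ of every disk considered. Fix $e_0>0$ smaller than the energy of every nonzero element of $G$. Algebras and homomorphisms are $G$-gapped, as in \cite{FOOO,Amo2}. They have components $\m_{k,\beta}$ and $f_{k,\beta}$, with $\m_{0,0}=0$ and $f_{0,0}=0$. We write $H(A)$ for the cohomology of $\m_{1,0}$. A homomorphism is a quasi-isomorphism if $f_{1,0}$ induces an isomorphism on $H$.

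To work \emph{modulo $T^E$} is to keep the components with $\omega(\beta)\leq E$. Equivalently, we work over the finite-dimensional graded local ring
\[R=\mathbb R[G]/(T^\beta:\omega(\beta)>E),\qquad |T^\beta|=\mu(\beta).\]
An algebra is then a square-zero coderivation $\hat\m$ of the counital tensor coalgebra $BA=T(A[1])\otimes R$, and a homomorphism is a morphism of dg coalgebras. Reduction modulo the maximal ideal of $R$ gives the \emph{energy zero part}.

To work \emph{up to weight $n$} is to keep the components with $k+\omega(\beta)/e_0\leq n$. The component $(1,0)$ has weight one, and all other nonzero components have larger weight. Hence a component of the homomorphism equation, or of a composite, involves only components of at most the same weight. So homomorphisms up to weight $n$ can be composed. By induction on the weight, $f$ is invertible whenever $f_{1,0}$ is.

Every algebra $A$ has a \emph{canonical model}. This is a structure on $H(A)$ with $\m_{1,0}=0$, with quasi-isomorphisms to and from $A$, all unital if $A$ is \cite[Theorems 4.2.45 and 5.4.2]{FOOO}. The construction is inductive in the energy and applies modulo $T^E$. A quasi-isomorphism, truncated or not, therefore induces an isomorphism of canonical models with the same truncation.

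\subsection{The tensor product}

A curved dg algebra has a derivation $\partial$ and a curvature $w$, with $\partial^2=[w,\cdot]$ and $\partial w=0$. If $w$ vanishes in energy zero, it is a filtered \Ai-algebra with $\m_0=-w$, $\m_1=\partial$ and $\m_2(x,y)=(-1)^{|x|}xy$. In a tensor product, the differentials add and so do the curvatures.

For a unital algebra $A$, give the cofree right $BA$-comodule $X_A=A\otimes BA$ the operator
\begin{equation}\label{nabla}
\nabla(v\otimes\ba)=-\sum\m(v,\ba')\otimes\ba''+(-1)^{|v|}v\otimes\hat\m(\ba),
\end{equation}
where $\ba\mapsto\sum\ba'\otimes\ba''$ is the coproduct. The comodule endomorphisms of $X_A$ are identified with $\Hom(X_A,A)$. They form a curved dg algebra with differential $[\nabla,\cdot]$ and curvature $\nabla^2$. By definition, $\End_A$ is the subalgebra of maps which vanish when a letter of $\ba$ is the unit $e$.

We use two facts from \cite[\S3.1]{Amo2}. The formula $(\alpha_1,\dots,\alpha_k)\mapsto\m(\alpha_1,\dots,\alpha_k,-)$, for $k\geq1$, defines a unital quasi-isomorphism $A\to\End_A$. In energy zero, evaluation at $e\otimes1$ is, up to sign, a quasi-isomorphism $\End_A\to A$.

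\begin{proof}[Proof of Theorem \ref{crit}]
Put $N=\bigotimes_iBA_i$, $U=\End_C$ and $V=\bigotimes_i\End_{A_i}$. Consider the cofree $N$-comodules
\[X=\bigotimes_iX_{A_i},\qquad Y=C\otimes N.\]
On $X$ let $\nabla$ be the sum of the operators \eqref{nabla}. On $Y$ put
\[\nabla(v\otimes\nu)=-\sum\m(v,\Phi\nu')\otimes\nu''+(-1)^{|v|}v\otimes d\nu.\]
The algebra $V$ acts on $X$. The algebra $U$ acts on $Y$, through $u\mapsto u\circ(1\otimes\Phi)$. Both actions preserve products, units, differentials and curvatures, the second because $\Phi$ is a morphism of dg coalgebras. Thus
\[P=\Hom_N(X,Y)\cong\Hom(X,C),\qquad\partial p=\nabla p-(-1)^{|p|}p\nabla,\]
is a $(U,V)$-bimodule in which $\partial^2p=w_Up-pw_V$.

\emph{Step 1.} In this step and the next we work in energy zero, where the curvatures vanish. Let $ev:P\to C$ be evaluation at the product of the elements $e\otimes1$. We claim that it is a quasi-isomorphism.

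Filter $P$ by the total length of the bar words. This filtration is complete. Put $\mathcal H=\bigotimes_iH(A_i)$, which acts on $H(C)$ from the right through the $\phi_i$. The $E_1$ page is $\Hom_{\mathcal H}(Q,H(C))$, where $Q$ is the tensor product of the bar resolutions of the free modules $H(A_i)$. Since $Q$ resolves the free module $\mathcal H$, the $E_2$ page is $H(C)$, in length zero, and the identification is evaluation at the unit. The claim follows from the comparison theorem for complete filtrations \cite[Theorem 5.5.11]{Wei}.

\emph{Step 2.} Choose a cocycle $K\in P$ of degree zero such that $ev(K)$ represents the unit. We claim that $u\mapsto uK$ and $v\mapsto Kv$ are quasi-isomorphisms $U\to P$ and $V\to P$. Let a subscript $0$ denote the component of length zero.

For a cocycle $u$, the class of $ev(uK)=u_0(ev(K))$ is that of $u_0(e)$. As $u\mapsto u_0(e)$ is a quasi-isomorphism, this proves the first claim. Next, $ev(Kv)=K_0(v_0(e))$, and $v\mapsto v_0(e)$ is a quasi-isomorphism $V\to\bigotimes_iA_i$. The length one part of $\partial K=0$ says that $K_0$ induces an $\mathcal H$-linear map $\mathcal H\to H(C)$. This map preserves the unit, so it is the product of the $\phi_i$, which is bijective. This proves the second claim.

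\emph{Step 3.} Return to the ring $R$, and regard $K$ as an element of $P$, no longer closed. Let $\tau$ be a symbol of degree one. Form the triangular algebra $Z=(U\times V)\oplus\tau P$, with
\[(u,v)\cdot\tau p=(-1)^{|u|}\tau up,\qquad \tau p\cdot(u,v)=\tau pv,\qquad\tau P\cdot\tau P=0,\qquad\partial(\tau p)=-\tau\partial p.\]
It is a unital curved dg algebra with curvature $(w_U,w_V)$. Twist it by $\tau K$, that is, replace $\partial$ by $\partial+[\tau K,\cdot]$. The new differential of $(u,v)$ and the new curvature are
\[(\partial u,\partial v)+\tau(Kv-uK)\qquad\text{and}\qquad(w_U,w_V)-\tau\,\partial K.\]
The curvature vanishes in energy zero, so $Z$ is a filtered \Ai-algebra modulo $T^E$. The projections to $U$ and $V$ are surjective unital homomorphisms. In energy zero their kernels are the shifted cones of the maps in Step 2, hence acyclic. We obtain unital quasi-isomorphisms
\[C\longrightarrow U\longleftarrow Z\longrightarrow V.\qedhere\]
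\end{proof}

\section{The Fukaya algebra}\label{fuk}

Fix $E$ and consider only disks of energy at most $E$. Let $\mM_{k+1}(\beta)$ be the space of stable disks in $(M,L)$ of class $\beta$, with boundary points $z_0,\dots,z_k$. Its virtual dimension is $\dim L+\mu(\beta)+k-2$. As the target of a forgetful map, $\mM_{k+1}(0)$ means $L$ when $k<2$.

Let $D$ be the linearized Cauchy--Riemann operator at a stable disk $\bp$. A finite-dimensional space $\mE$ of $(0,1)$-forms is \emph{regular} if $\xi\mapsto(D\xi\bmod\mE,\ \xi(z_0))$ is onto, and the automorphisms of $\bp$ act effectively on $D^{-1}(\mE)$ modulo infinitesimal reparametrizations.

\begin{defn}\label{obs}
An \emph{obstruction system} assigns to each stable disk $\bp$, and each map $\bx=(\Sigma,\vec z,u)$ near $\bp$, a finite-dimensional space $\mE_\bp(\bx)$ of $u^*TM$-valued $(0,1)$-forms, with the following properties.
\begin{itemize}
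\item[\bf(a)] The forms are supported in a compact set disjoint from the nodes and the boundary. The space depends smoothly on the domain and on the restriction of $u$ to this set.
\item[\bf(b)] The spaces are invariant under automorphisms, and $\mE_\bq(\bx)\subset\mE_\bp(\bx)$ for $\bq$ near $\bp$ and $\bx$ near $\bq$.
\item[\bf(c)] $\mE_\bp(\bp)$ is regular.
\item[\bf(d)] The spaces do not depend on $z_1,\dots,z_k$, and are zero for constant disks. If $\bp=\bp'\cup\bp''$ and $\bx=\bx'\cup\bx''$ are split along a boundary node, then $\mE_\bp(\bx)=\mE_{\bp'}(\bx')\oplus\mE_{\bp''}(\bx'')$.
\end{itemize}
\end{defn}

These are the disk-component-wise obstruction bundle data of \cite{I,II}, with independence of the marked points added. The chart at $\bp$ is
\[V_\bp=\{\bx\text{ near }\bp:\bar\partial u\in\mE_\bp(\bx)\},\qquad s(\bx)=\bar\partial u.\]
To parametrize it, one adds interior points which stabilize the domain, and requires their images to lie on chosen local transversals.

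We need the behavior of these charts at the nodes. Write the gluing parameters as $\sigma_a=e^{-T_a+\sqrt{-1}\vartheta_a}$, with $\vartheta_a=0$ at boundary nodes, and let $x$ denote the other coordinates. A continuous function is \emph{admissible} if all its derivatives in $(T,\vartheta,x)$ are bounded, and those involving $T_a$ or $\vartheta_a$ decay exponentially in $T_a$. Admissible functions are smooth for the smooth structure used on the charts.

Call a map admissible if its $x$-components are admissible, and each gluing parameter of the target is a monomial in those of the source times a nowhere zero admissible function. If $\sigma_a$ occurs in the monomial for $\sigma'_b$, then $T'_b-T_a$ is bounded below. The chain rule thus shows that \emph{admissible functions pull back to admissible functions}. Forgetful maps between moduli spaces of stable marked disks are admissible, since they have this monomial form with real analytic coefficients.

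A \emph{tree-like K-system} is a system of oriented Kuranishi structures on the spaces $\mM_{k+1}(\beta)$, with $ev_0$ weakly submersive, whose boundaries and corners are the usual fiber products over $L$. A \emph{pseudo-isotopy} is such a system over an interval \cite[Chapter 21]{K}.

A \emph{perturbation} is a continuous family perturbation in the sense of \cite{K}. On each chart it consists of sections $S(w,\cdot)$ which tend to $s$ as a parameter $\epsilon$ tends to zero. Here $w$ ranges over an even-dimensional space $W$, with a compactly supported top form $\theta$ of integral one. We call a perturbation \emph{compatible} if it respects coordinate changes, boundary and corner decompositions and forgetful maps, and if $(S,ev_0)$ is a submersion along the zero set on each corner stratum. One then defines
\begin{equation}\label{mk}
\m_{k,\beta}(\xi_1,\dots,\xi_k)=\pm(ev_0)_*(ev_1^*\xi_1\wedge\dots\wedge ev_k^*\xi_k\wedge\theta)
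\end{equation}
by integrating over the zero sets of $S$ with a partition of unity.

We orient the fibers of $ev_0$ by the product of two orientations. The first is that of the fibers of boundary evaluation on parametrized disks, which have even virtual dimension $\mu(\beta)$. The second is that of $(S^1)^{k+1}/PSL_2(\mathbb R)$. The sign in \eqref{mk} then depends only on $k$ and the degrees. In energy zero, $\m_{1,0}=-d$, $\m_{2,0}(a,b)=(-1)^{|a|}a\wedge b$, and the other operations vanish. The operations in \cite{Amo} are $(-1)^{k\dim L}$ times these, and $\xi\mapsto(-1)^{|\xi|\dim L}\xi$ identifies the two conventions.

\begin{thm}[Fukaya, Oh, Ohta, Ono]\label{found}\leavevmode
\begin{itemize}
\item[\bf(a)] The charts of an obstruction system, with inclusions as coordinate changes, form a tree-like K-system. Before the conditions at the stabilizing points are imposed, a chart is a product $\mB\times F$. Here $\mB$ is open in a moduli space of stable marked disks, and $F$ is a ball in $D^{-1}(\mE)$. The coordinate changes, the section $s$, and the values of $u$ at points away from the nodes are admissible. \emph{(\cite[Theorem 7.1, \S\S9--10]{I}, \cite[\S\S5--6]{II}, \cite{exp})}
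\item[\bf(b)] For a tree-like K-system compatible with the forgetful maps, a compatible perturbation with small $\epsilon$ defines by \eqref{mk} a unital algebra modulo $T^E$. Fukaya's construction produces such data. Their algebra is isomorphic to $\mF(L)$ modulo $T^E$, by a homomorphism which is the identity in energy zero. \emph{(\cite[\S\S3--12]{Fuk})}
\item[\bf(c)] The K-systems of any two obstruction systems are pseudo-isotopic. Pseudo-isotopic K-systems, with compatible perturbations and small $\epsilon$, give algebras isomorphic up to any given weight $n\leq E/e_0$. \emph{(\cite[\S9]{II}, \cite[Chapters 21--22]{K})}
\end{itemize}
\end{thm}

The constructions cited are inductive in the energy, and we use them only up to energy $E$.

\section{The product modulo $T^E$}\label{prod}

Write $\beta_1\times\beta_2$ for the class of a disk $u=(u_1,u_2)$ whose factors have classes $\beta_1,\beta_2$. Keeping $u_i$ and collapsing unstable components defines a continuous map
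\[\Pi_i:\mM_{k+1}(\beta_1\times\beta_2)\longrightarrow\mM_{k+1}(\beta_i),\]
which commutes with evaluation. We write $\kappa_i:\Sigma\to\Sigma_i$ for the collapse of the domain. The next proposition is proved in Section \ref{moduli}.

\begin{prop}\label{pull}
Fukaya's construction for $L_1$ and $L_2$ can be carried out, with perturbations $S_1$ and $S_2$, so that the following hold.
\begin{itemize}
\item[\bf(a)] Let $\widetilde V_\bp$ be the set of maps near $\bp$ whose projections lie in the charts at $\Pi_1\bp$ and $\Pi_2\bp$. With the sum of the two pulled-back obstruction bundles, these sets form a tree-like K-system for $L_1\times L_2$. It is compatible with the forgetful maps and carries the usual orientation.
\item[\bf(b)] $\Pi_1^*S_1\oplus\Pi_2^*S_2$ is a compatible perturbation of this system.
\item[\bf(c)] This system is pseudo-isotopic to the K-system of an obstruction system.
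\end{itemize}
\end{prop}

Let $A_1$, $A_2$ and $C$ be the resulting algebras modulo $T^E$ for $L_1$, $L_2$ and $L_1\times L_2$. The dimension count in the following proof is the one used in \cite{Amo}.

\begin{prop}\label{vanish}
Suppose that $k_1$ of the forms $\xi_1,\dots,\xi_k$ are pulled back from $L_1$ and the other $k_2$ from $L_2$. If $(\beta_1,\beta_2)\neq(0,0)$, then $\m_{k,\beta_1\times\beta_2}(\xi_1,\dots,\xi_k)=0$ unless $\beta_2=0$ and $k_2=0$, or $\beta_1=0$ and $k_1=0$. In the first case
\[\m_{k,\beta_1\times0}(p_1^*a_1,\dots,p_1^*a_k)=p_1^*\m_{k,\beta_1}(a_1,\dots,a_k),\]
and the second case is symmetric.
\end{prop}

\begin{proof}
Pair \eqref{mk} with a test form on $L_1\times L_2$. In each chart we then integrate a form of top degree over the perturbed zero set $Z$, weighted by a partition of unity. Maps with smooth domain have full measure in $Z$, so we restrict to them.

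Project to $M_i$, keeping $z_0$ and the $k_i$ points whose inputs come from $L_i$. This gives a smooth map $Z\to Z_1\times Z_2$. Here $Z_i$ is the perturbed zero set for $\mM_{k_i+1}(\beta_i)$ if $\beta_i\neq0$, and $Z_i=L_i$ if $\beta_i=0$. The inputs, the test form and $\theta=\theta_1\wedge\theta_2$ are all pulled back by this map. The dimension formula gives
\[\dim Z-\dim(Z_1\times Z_2)=\begin{cases}2&\text{if }\beta_1,\beta_2\neq0,\\k_2&\text{if }\beta_2=0,\\k_1&\text{if }\beta_1=0.\end{cases}\]
When this number is positive, the form of top degree vanishes pointwise.

If $\beta_2=0$, then $u_2$ is constant. So $\mM_{k+1}(\beta_1\times0)=\mM_{k+1}(\beta_1)\times L_2$, with the charts and perturbation of the first factor. The linearized operator is the sum of that of $u_1$ and a surjective operator whose oriented kernel is $TL_2$. Hence the fibers of $ev_0$ agree, with their orientations, with those for $L_1$. Integration along them commutes with $p_1^*$.
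\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
The map $\Psi(\ba\otimes\bb)=\sh(p_1^*\ba,p_2^*\bb)$ is a morphism of coalgebras $BA_1\otimes BA_2\to BC$. Its commutator with the differentials is a coderivation along $\Psi$, and so is determined by its projection to $C[1]$. Thus $\Psi$ is a chain map exactly when
\begin{gather*}
\m_0=p_1^*\m_0+p_2^*\m_0,\qquad\m(\sh(p_1^*\ba,p_2^*\bb))=0,\\
\m(p_1^*\ba)=p_1^*\m(\ba),\qquad\m(p_2^*\bb)=p_2^*\m(\bb)
\end{gather*}
for all nonempty words $\ba,\bb$. In positive energy these identities follow from Proposition \ref{vanish}. In energy zero they say that the $p_i^*$ are maps of dg algebras whose images commute.

Define $\Phi$ by composing $\Psi$ with the isomorphisms $\mF(L_i)\to A_i$ of Theorem \ref{found}(b). For small $\epsilon$, Proposition \ref{pull}(c) and Theorem \ref{found}(c) show that $C$ is isomorphic to $\mF(L_1\times L_2)$ up to weight $n$.
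\end{proof}

\section{The moduli spaces of the product}\label{moduli}

Choose $\hbar>0$ no larger than the energy of any nonconstant sphere component of a stable disk of energy at most $E$ in $M_1$ or $M_2$. This is possible by Gromov compactness. Fix an integer $N>2E/\hbar$.

\subsection{Choices on the factors}\label{factors}

In this subsection $(M,L)$ is one of the two factors.

\begin{lem}\label{redundant}
The obstruction system in Fukaya's construction can be chosen in the form
\[\mE_\bp=\bigoplus_{c\in I(\bp)}\bigoplus_{j=1}^N\mE_{c,j}\]
with the following properties.
\begin{itemize}
\item[\bf(a)] The finite set $I(\bp)$ is independent of $z_1,\dots,z_k$, is additive along boundary nodes, and contains $I(\bq)$ for $\bq$ near $\bp$.
\item[\bf(b)] The space $\mE_{c,j}$ is supported in a compact subset of an open set $U_{c,j}$. It depends only on the domain and on the map over that subset. The sets $U_{c,j}$ lie in the nonconstant components, away from the nodes and the boundary. For fixed $c$ they are disjoint.
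\item[\bf(c)] For every function $c\mapsto j(c)$, the space $\bigoplus_c\mE_{c,j(c)}$ is regular.
\end{itemize}
\end{lem}

\begin{proof}
We recall the construction; see \cite[\S\S2--3]{Fuk}, and \cite[\S11]{I}, \cite[\S\S7--8]{II} for details. It proceeds by induction on the energy. Near the boundary of $\mM_1(\beta)$ one uses the summands inherited from the two halves. The rest is covered by the interiors of finitely many small closed neighborhoods $K_c$ of stable disks $\bp_c$. Each $\bp_c$ is given stabilizing points, transversals and a regular space. This space is carried to nearby maps by the marked points and parallel transport, and it contributes at $\bp$ when $\bp\in K_c$. This gives (a).

The stabilizing points may be put wherever the map is an immersion. By unique continuation, the support may be put in any invariant open set meeting every nonconstant component \cite[Lemmas 3.1 and 3.2]{Fuk}. So at each $\bp_c$ choose $N$ such open sets with disjoint closures. Inside each of them make a complete choice of points, transversals and regular space. Use all $N$ choices on the same $K_c$. Take $K_c$ so small that each of the $N$ spaces stays regular and the transported open sets stay disjoint. This gives (b), and (c) on $K_c$.

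At a boundary point, (c) follows from (c) for the two halves. Solve the linearized equation first on the half containing $z_0$, and then on the other half with the required value at the node. Regularity is open and there are finitely many functions $j$, so (c) persists near the boundary. As usual, a small change of the spaces within their open sets makes the sums direct.
\end{proof}

\begin{lem}\label{pert}
The compatible perturbation in Fukaya's construction can be chosen admissible, and such that
\begin{itemize}
\item[$(*)$] at each zero of $S$, the derivative of $(S,ev_0)$ is onto when restricted to variations of $w$ and of the map, with the domain fixed.
\end{itemize}
\end{lem}

\begin{proof}
The perturbation is built by induction on the energy and over the charts of a good coordinate system \cite[\S\S4--5]{Fuk}, \cite[Chapter 12]{K}. We check that each of the three steps preserves $(*)$.

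On the boundary one takes fiber products of earlier perturbations, pulled back by forgetful maps. Forgetting a marked point does not affect $(*)$. For a fiber product, solve on one half and then on the other, as in Lemma \ref{redundant}. The condition is open, so it persists when the perturbation is extended near the boundary.

From a chart with obstruction space $\mE'$ to a larger one with obstruction space $\mE$, one extends by adding the normal component of $s$. Since $\mE'$ is regular, variations with fixed domain map onto $\mE/\mE'$ under this component. So $(*)$ is preserved.

On the rest of a chart one cuts off the perturbation already constructed and adds $\epsilon\chi\lambda(w')$. Here $w'$ is a new parameter, $\lambda$ maps linearly onto the obstruction bundle, and $\chi\geq0$ is positive on the closure of the region where the old perturbation is altered. Where $\chi>0$, the derivative in $w'$ covers the obstruction space, and variations with fixed domain cover $TL$ by regularity. Where $\chi=0$, the perturbation agrees to first order with the old one.

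These steps use only cutoff functions, local frames, retractions and tubular neighborhoods. Locally, all of them can be built from smooth functions of $(\sigma,x)$ and from $s$ by the implicit function theorem. They are then admissible, and they remain so under coordinate changes and patching. This is the decay condition of \cite[\S A1.4]{FOOO}.
\end{proof}

Condition $(*)$ is needed because $\Pi_1\times\Pi_2$ need not be a submersion on strata with sphere bubbles.

\subsection{An obstruction system on the product}

Let $\bp=(\Sigma,\vec z,(u_1,u_2))$ be a stable disk in the product, and let $c\in I(\Pi_1\bp)$. Call the summand $\mE_{c,j}$ \emph{free at $\bp$} if
\[\int_{\kappa_1^{-1}(U_{c,j})}u_2^*\omega_2\leq\hbar/2.\]
Make the symmetric definition for the summands of $\Pi_2\bp$. Let $\mE^0_\bp$ be the sum of all the free summands from both factors.

\begin{lem}\label{free}
The spaces $\mE^0_\bp$ form an obstruction system for $L_1\times L_2$.
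\end{lem}

\begin{proof}
We check the four conditions of Definition \ref{obs}, treating summands from the first factor.

(a) The set $\kappa_1^{-1}(U_{c,j})$ consists of a copy of $U_{c,j}$ and of trees of spheres on which $u_1$ is constant. By stability, $u_2$ has energy at least $\hbar$ on each tree. So for a free summand there are no trees, and this set contains no node of $\Sigma$. The formula defining $\mE_{c,j}$ uses only the domain and the restriction of $u_1$ to a compact part of this set. It therefore makes sense for all maps near $\bp$, and depends smoothly on them.

(b) Freeness is invariant under automorphisms. The energy over an open set, bubbles included, is lower semicontinuous under Gromov convergence. So freeness is a closed condition. Together with Lemma \ref{redundant}(a), this shows that every summand of $\mE^0_\bq$ is a summand of $\mE^0_\bp$ when $\bq$ is near $\bp$.

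(c) For fixed $c$, the $N$ sets $\kappa_1^{-1}(U_{c,j})$ are disjoint and carry total energy at most $E$. Since $E/N<\hbar/2$, some $\mE_{c,j}$ is free. By Lemma \ref{redundant}(c), the free summands of each factor are regular for that factor.

The linearized operator at $\bp$ is the sum of those of $u_1$ and $u_2$. On a component collapsed by $\kappa_i$, the operator for $u_i$ is the standard one on a trivial bundle. It is onto, with the constants as kernel, so collapsing changes neither kernel nor cokernel. This gives the required surjectivity. Effectiveness follows because $\Aut(\bp)$ injects into $\Aut(\Pi_1\bp)\times\Aut(\Pi_2\bp)$.

(d) Let $\bp=\bp'\cup\bp''$. Either $\Pi_i\bp$ is the union of $\Pi_i\bp'$ and $\Pi_i\bp''$, or one half collapses and $\Pi_i\bp$ differs from the other only in its boundary marked points. In both cases
\begin{equation}\label{add}
I(\Pi_i\bp)=I(\Pi_i\bp')\sqcup I(\Pi_i\bp'').
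\end{equation}
Freeness of a summand depends only on the half in which it lies, and not on the marked points.
\end{proof}

Write $V^0_\bp$ for the charts of this system, given by Theorem \ref{found}(a).

\subsection{Proof of Proposition \ref{pull}}

\emph{Charts.} Choose stabilizing points $\vec y_i$ and transversals for $\Pi_i\bp$, on its nonconstant components and away from the images of the nodes of $\Sigma$. Lift the points to $\Sigma$; we may assume that the two sets are disjoint. Together they stabilize $\Sigma$, because every nonconstant component survives in one of the projections. Let $\mB$ be a neighborhood of this marked curve in its moduli space. Forgetting one set of points gives admissible maps $\pi_i:\mB\to\mB_i$, and collapses $\kappa_i$ of the corresponding curves.

By Theorem \ref{found}(a), the solutions for the $i$-th factor are parametrized by $\mB_i\times F_i$. A point
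\[(\eta,f_1,f_2)\in\mB\times F_1\times F_2\]
thus determines solutions $v_i$ on the curves $\pi_i(\eta)$, and a map $(v_1\circ\kappa_1,v_2\circ\kappa_2)$ on the curve $\eta$. Conversely, suppose that $u$ is near $\bp$ and $\bar\partial u$ lies in the pulled-back obstruction space. On a component collapsed by $\kappa_i$, the map $u_i$ is holomorphic with small energy, hence constant. So $u$ is of the above form.

The conditions at the points $\vec y_i$ are transverse, since moving a marked point moves its image across the transversal. They cut out a manifold with corners $\widetilde V_\bp$. An isomorphism between two of its points is close to an automorphism of $\bp$, so it permutes the stabilizing points and comes from the action of $\Aut(\bp)$. The maps $\Pi_i:\widetilde V_\bp\to V_{\Pi_i\bp}$ are restrictions of $\pi_i\times\mathrm{id}$, hence admissible. The Kuranishi map and the evaluation maps are pulled back by them, and are therefore smooth.

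\emph{Coordinate changes.} The chart $V^0_\bp$, and the chart $\widetilde V_\bq$ for $\bq$ near $\bp$, are the subsets of $\widetilde V_\bp$ on which $\bar\partial u$ lies in a smaller obstruction space. That space is regular. So these subsets are cut out transversally, with normal bundle the quotient of the obstruction spaces. We must check that their smooth structures as submanifolds are the given ones.

The tangent space to $F_i$ is a finite-dimensional space of continuous sections, which are constant on the constant components. Hence on each of our charts we can take coordinates from the moduli of the marked domain and from finitely many values of $u_1$ and $u_2$. The values of $u_i$ can be taken away from the nodes and, unless $\beta_i=0$, on components where $u_i$ is nonconstant.

Such a value is an admissible function on every chart near the point in question. For the charts $V^0$ this is Theorem \ref{found}(a), and for the charts $\widetilde V$ the function is pulled back by $\Pi_i$. By the implicit function theorem, the position of a point cut out by a transversal is also admissible. So replacing one set of stabilizing points by another changes the moduli of the domain admissibly, each gluing parameter being multiplied by a nowhere zero function. It follows that the inclusions between our charts, and their inverses, are smooth. Being inclusions, they satisfy the cocycle condition.

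The zero set in $\widetilde V_\bp$ is the zero set in $V^0_\bp$. Thus the $\widetilde V_\bp$ form a Kuranishi structure in which the structure $V^0$ embeds. It inherits its orientation from $V^0$. The map $ev_0$ is weakly submersive by regularity, and the equations do not involve $z_1,\dots,z_k$. By \eqref{add}, the boundary and corner strata of $\widetilde V_\bp$ are the fiber products of the charts of the pieces. The coordinates just described identify their smooth structures. This proves (a).

\emph{Perturbations.} Choose $S_1$ and $S_2$ as in Lemma \ref{pert}. Put $S=\Pi_1^*S_1\oplus\Pi_2^*S_2$, with parameter space $W_1\times W_2$ and form $\theta_1\wedge\theta_2$. This is admissible, hence smooth. It respects coordinate changes and forgetful maps because the $S_i$ do. On a broken map $\bx'\cup\bx''$ we have
\[S_i(\Pi_i(\bx'\cup\bx''))=S_i(\Pi_i\bx')\oplus S_i(\Pi_i\bx'').\]
This is boundary compatibility of $S_i$ if both halves survive, and forgetful compatibility if one collapses. The same applies at corners.

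A variation of $\bx$ with fixed domain is exactly a pair of such variations of $\Pi_1\bx$ and $\Pi_2\bx$. So $S$ satisfies $(*)$. These variations are tangent to every stratum, so $(S,ev_0)$ is a submersion along the zero set on each stratum. This proves (b).

\emph{The pseudo-isotopy.} On $[0,1]\times\mM_{k+1}(\beta_1\times\beta_2)$, take as chart at $(t,\bp)$ the product of a small interval with $V^0_\bp$ if $t<1/2$, and with $\widetilde V_\bp$ if $t\geq1/2$. The larger charts are used on a closed set, so the inclusions provide all the coordinate changes. They respect orientations, evaluation maps and the fiber product decompositions. This is a pseudo-isotopy from the K-system of Lemma \ref{free} to the pulled-back one, which proves (c).\qed

\section{From truncations to the full algebra}\label{lim}

\begin{proof}[Proof of Proposition \ref{limit}]
Call the two algebras $H$ and $H'$. Let $I_n$ be the set of isomorphisms $H\to H'$ up to weight $n$, and let $\Gamma_n$ be the group of automorphisms of $H$ up to weight $n$. Then $\Gamma_n$ acts simply transitively on the nonempty set $I_n$.

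Only finitely many pairs $(k,\beta)$ have weight at most $n$. So $\Gamma_n$ is defined in a finite-dimensional space by polynomial equations and the condition $\det f_{1,0}\neq0$, and its multiplication is polynomial. It is therefore a Lie group, and it has finitely many components by Whitney's theorem on real algebraic sets \cite{Whi}.

Fix $n$. The images of the $\Gamma_m$ in $\Gamma_n$, for $m\geq n$, form a decreasing chain of Lie subgroups with finitely many components. Their dimension is eventually constant. From then on their identity components agree, and the number of components can drop only finitely often. So the chain is eventually constant.

The images of the $I_m$ in $I_n$ are nested orbits of these subgroups. Hence they too are eventually equal, to a nonempty set $I_n'$. The restriction maps $I'_{n+1}\to I'_n$ are onto, so we can successively choose compatible elements of the $I_n'$. Together they form an isomorphism $H\to H'$.

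Unitality imposes linear equations and is preserved by composition and inversion. The same argument therefore applies to unital isomorphisms.
\end{proof}

\end{document}
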